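\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rkv}{\underline{\operatorname{rank}}}
\newcommand{\Grl}{\operatorname{Gr}_{\mathrm{l.f.}}}
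\newcommand{\bil}[1]{\langle #1\rangle}

\begin{document}

\title[The Caldero-Chapoton formula for locally free modules]
{An elementary proof of the Caldero-Chapoton formula for locally free modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gei{\ss}, Leclerc and Schr\"oer expressed the cluster variables of a
skew-symmetrizable cluster algebra of finite type through Euler
characteristics of Grassmannians of locally free submodules. We give a short
proof of all parts of their theorem. The $F$-polynomial of a locally free
module satisfies a divisibility condition in each variable, and for a rigid
module its exponents lie in an ellipsoid. A single lemma on polynomials then
gives both membership in the cluster algebra and the exchange relations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\parskip2mm


\section{Introduction and main results}

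In a cluster algebra of finite type, the non-initial cluster variables are
indexed by the positive roots of a finite root system \cite{FZ2}. In the simply
laced types, Caldero and Chapoton \cite{CC} computed the variable attached to a
root from the submodule Grassmannians of the quiver representation attached to
the same root. Gei{\ss}, Leclerc and Schr\"oer \cite{GLS5} found a version of
this formula for every finite type, in terms of locally free modules over the
algebras of \cite{GLS1}. We derive their theorem from an elementary property of
polynomials.

We begin with the statement. Fix an $n\times n$ Cartan matrix $C=(c_{ij})$ of
finite type, a symmetrizer $D=\operatorname{diag}(c_1,\ldots,c_n)$ and an
orientation $\Omega$, and write $j\to i$ when $(i,j)\in\Omega$. Let
$H=H(C,D,\Omega)$ be the associated $\C$-algebra (see
Section~\ref{sec:recall}). On the root lattice $\Z^n$, with basis
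$\alpha_1,\ldots,\alpha_n$, put
\[
 \bil{\bx,\by}=\sum_i c_ix_iy_i-\sum_{i\to j}c_i|c_{ij}|x_iy_j,
 \qquad q(\bx)=\bil{\bx,\bx}.
\]
The quadratic form $q$ has matrix $\frac12DC$, so it is positive definite. For
each positive root $\beta\in\Delta^+(C)$ there is a unique indecomposable rigid
locally free $H$-module $M(\beta)$ with rank vector $\beta$. The locally free
submodules of rank $\br$ of a locally free module $M$ form a variety
$\Grl(\br,M)$.

Define $B=B(\Omega)=(b_{ij})$ by $b_{ij}=|c_{ij}|$ if $j\to i$,
$b_{ij}=-|c_{ij}|$ if $i\to j$, and $b_{ij}=0$ otherwise. The seed
$\Sigma=(B,(u_1,\ldots,u_n))$ generates a coefficient-free cluster algebra
$\cA\subset\Z[u_1^{\pm1},\ldots,u_n^{\pm1}]$. We write $x(\beta)$ for its
cluster variable with denominator vector $\beta$, and $u_k'$ for the one
obtained by mutating $\Sigma$ at $k$.

\begin{Def}[{\cite[Definition 1.1]{GLS5}}]
If $M$ is locally free with rank vector $\bm$, then
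\[
 X_M=\sum_{\br\in\N^n}\chi(\Grl(\br,M))
 \prod_{k=1}^n u_k^{-(\bil{\br,\alpha_k}+\bil{\alpha_k,\bm-\br})/c_k}.
\]
\end{Def}

\begin{Thm}[{\cite[Theorem 1.2]{GLS5}}]\label{Thm1}
Let $M$ and $N$ range over the locally free $H$-modules.
\begin{itemize}
\item[(a)] $X_M$ belongs to $\cA$.
\item[(b)] $X_{M\oplus N}=X_MX_N$.
\item[(c)] $X_{M(\beta)}=x(\beta)$ for all $\beta\in\Delta^+(C)$. Thus
$M\mapsto X_M$ is a bijection from the isomorphism classes of indecomposable
rigid modules to the non-initial cluster variables.
\item[(d)] $M\mapsto X_M$ is a bijection from the isomorphism classes of rigid
modules to the cluster monomials involving none of $u_1,\ldots,u_n$.
\end{itemize}
\end{Thm}

The original proof realizes an enveloping algebra by constructible functions
\cite{GLS3}, identifies a dual PBW basis, and compares generalized minors with
those of Yang and Zelevinsky \cite{YZ}. Mou \cite{Mou} later gave a second
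proof of (c) and (d). He determines how $X_M$ changes under a reflection
functor, by stratifying the Grassmannians of $M$ and of its reflection and
computing the Euler characteristics of the fibres of the strata. For (a), we
know of no proof other than the original one.

In the proof below the algebra $H$ stays fixed, and the only geometric argument
is a passage to the fixed points of a torus. To outline it, let $\Lambda$ be
the group of linear forms $\la\colon\Z^n\to\Z$ with $\la(\alpha_k)\in c_k\Z$
for all $k$. For $\la\in\Lambda$ and $\br\in\Z^n$ put
\begin{equation}\label{eq:d}
\begin{split}
 d_k(\la,\br)&=\frac{\la(\alpha_k)+\bil{\br,\alpha_k}-\bil{\alpha_k,\br}}{c_k}\\
 &=\frac{\la(\alpha_k)}{c_k}+\sum_{j:\,k\to j}|c_{kj}|r_j
   -\sum_{j:\,j\to k}|c_{kj}|r_j.
\end{split}
\end{equation}
This integer does not depend on $r_k$. For
$F=\sum_\br f_\br t^\br\in\Z[t_1,\ldots,t_n]$, let
$\supp F=\{\br\mid f_\br\ne0\}$ and
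\[
 X(\la,F)=\sum_\br f_\br\prod_{k=1}^n u_k^{-d_k(\la,\br)}.
\]
Then $X_M=X(\la_M,F_M)$, where
\[
 \la_M=\bil{-,\rkv(M)},\qquad F_M=\sum_\br\chi(\Grl(\br,M))\,t^\br .
\]

\begin{Def}
A polynomial $F$ is \emph{$\la$-admissible} if, for all $k$ and $\br$ with
$d_k(\la,\br)>0$, the sum of the terms of $F$ with exponent in
$\br+\Z\alpha_k$ is divisible by $(1+t_k)^{d_k(\la,\br)}$.
\end{Def}

We show that $F_M$ is always $\la_M$-admissible, and that
$\la_M(\br)\ge q(\br)$ on $\supp F_M$ when $M$ is rigid. These properties are
exploited through the following result, in which no modules appear.

\begin{Thm}\label{Thm2}
Let $F\ne0$ be $\la$-admissible.
\begin{itemize}
\item[(a)] $X(\la,F)\in\Z[u_1,u_1',\ldots,u_n,u_n']$.
\item[(b)] There exist $\br,\bs\in\supp F$ such that
\[
 \bigl(\la(\br)+q(\br)\bigr)+\bigl(\la(\bs)-q(\bs)\bigr)\le0.
\]
\end{itemize}
\end{Thm}

Both parts come from one walk through $\supp F$ (Lemma~\ref{lem:walk}). The
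first gives Theorem~\ref{Thm1}(a). The second forces an admissible polynomial
to vanish if it has no constant term and its support does not stray far from
the ellipsoid $q\le\la$. We apply it to the difference of the two sides of an
exchange relation, and obtain Theorem~\ref{Thm1}(c).

Beyond standard tools, we quote only the basic properties of locally free
modules from \cite{GLS1} and the combinatorics of clusters in finite type
(Theorems~\ref{thm:GLS1} and~\ref{thm:FZ}). Reflection functors are used in
\cite{GLS1} to classify the modules $M(\beta)$, but play no further role here.

Several ingredients have precedents. The torus argument is that of
\cite[Lemma 3.1]{GLS5}. Forgetting one vertex of a submodule, and reaching the
cluster variables by mutations at sinks, are also features of \cite{Mou}. The
inequality for rigid modules is due to Caldero and Reineke \cite{CR} in the
case of quivers. Theorem~\ref{Thm2}(a) is a graded form of the equality of
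upper and lower bounds of Berenstein, Fomin and Zelevinsky \cite{BFZ}. The idea
of characterizing an element of a cluster algebra by divisibility and support
comes from the rank two work of Lee, Li, Rupel and Zelevinsky \cite{LLRZ}; see
also \cite{LLS}. We have not found Theorem~\ref{Thm2}(b) in the literature. The
exchange relations we establish are the analogues of those which \cite{CC}
derives from almost split sequences. In other directions, Mou and Su \cite{MS}
extend (c) to affine types, and different models for skew-symmetrizable cluster
algebras are studied in \cite{D,R,Fei}.

Section~\ref{sec:recall} collects the quoted results. In
Section~\ref{sec:div} we prove multiplicativity and admissibility, and in
Section~\ref{sec:adm} we prove Theorem~\ref{Thm2}. Section~\ref{sec:rigid}
prepares the rigid modules which enter the exchange relations of
Section~\ref{sec:exchange}. Part (d) is deduced in Section~\ref{sec:d}, and
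Section~\ref{sec:example} contains an example.


\section{Locally free modules and clusters}\label{sec:recall}

\subsection{The algebra $H$}
The orientation $\Omega$ directs each edge of the Dynkin diagram of $C$. This
diagram is a forest, so we may number its vertices so that
\begin{equation}\label{eq:order}
 j\to i\quad\Longrightarrow\quad i<j.
\end{equation}
Put $H_i=\C[\vep_i]/(\vep_i^{c_i})$. An $H$-module $M$ consists of a
finite-dimensional $H_i$-module $M_i$ for each $i$ and a linear map
$\alpha_{ij}\colon M_j\to M_i$ for each arrow $j\to i$, subject to
\begin{equation}\label{eq:rel}
 \vep_i^{|c_{ji}|}\alpha_{ij}=\alpha_{ij}\vep_j^{|c_{ij}|}.
\end{equation}
It is \emph{locally free} if every $M_i$ is free over $H_i$, and then
$\rkv(M)$ lists the ranks of the $M_i$. It is \emph{rigid} if
$\Ext^1_H(M,M)=0$. Since $H_i$ is local and self-injective, direct summands of
free $H_i$-modules are free, and free submodules are direct summands. In
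particular, the quotient of a locally free module by a locally free submodule
is locally free. We write $V^*$ for the $\C$-dual of $V$, and $\tau$ for the
Auslander-Reiten translation of $H$.

\subsection{Quoted results}

\begin{Thm}[{\cite[Theorems 1.2 and 1.3, Section 4]{GLS1}}]\label{thm:GLS1}
\leavevmode
\begin{itemize}
\item[(i)] Locally free modules have projective and injective dimension at
most one.
\item[(ii)] If $M$ and $N$ are locally free, then
\[
 \bil{\rkv(M),\rkv(N)}=\dim\Hom_H(M,N)-\dim\Ext^1_H(M,N).
\]
\item[(iii)] The indecomposable rigid locally free modules are the nonzero
modules $\tau^{-a}P$ with $a\ge0$ and $P$ indecomposable projective. The rank
vector maps their isomorphism classes bijectively onto $\Delta^+(C)$.
\end{itemize}
\end{Thm}

Call two cluster variables \emph{compatible} if some cluster contains both.

\begin{Thm}[{\cite[Theorems 1.9 and 1.13]{FZ2}, \cite[Section 2.1, Corollary 3.2]{CP}}]
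\label{thm:FZ}
\leavevmode
\begin{itemize}
\item[(i)] The denominator vector with respect to $\Sigma$ maps the non-initial
cluster variables of $\cA$ bijectively onto $\Delta^+(C)$.
\item[(ii)] Any set of pairwise compatible cluster variables lies in a cluster.
\item[(iii)] Let $x\neq y$ be cluster variables, and choose a cluster
containing $x$. Then $x$ and $y$ are compatible if and only if the
$x$-component of the denominator vector of $y$ in that cluster is zero.
\end{itemize}
\end{Thm}

We use two standard properties of the Euler characteristic $\chi$ of complex
varieties. A variety with an action of an algebraic torus has the same Euler
characteristic as its fixed point set. For a morphism $f\colon Y\to Z$, the
function $z\mapsto\chi(f^{-1}(z))$ is constructible, and its integral with
respect to $\chi$ is $\chi(Y)$.


\section{Multiplicativity and divisibility}\label{sec:div}

Since $d_k$ is additive in the pair $(\la,\br)$, we have
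\begin{equation}\label{eq:mult}
 X(\la,F)\,X(\la',F')=X(\la+\la',FF').
\end{equation}
For the same reason, the product of a $\la$-admissible and a $\la'$-admissible
polynomial is $(\la+\la')$-admissible. The $\la$-admissible polynomials form a
group under addition.

\begin{Prop}\label{prop:mult}
If $M$ and $N$ are locally free, then $F_{M\oplus N}=F_MF_N$. Hence
Theorem~\ref{Thm1}{\rm(b)} holds.
\end{Prop}

\begin{proof}
Let $\C^*$ act on $M\oplus N$ by rescaling $M$. The fixed points in
$\Grl(\br,M\oplus N)$ are the sums of a locally free submodule of $M$ and a
locally free submodule of $N$, with ranks adding up to $\br$. Take Euler
characteristics and apply \eqref{eq:mult}.
\end{proof}

The same argument, carried out at a single vertex, gives admissibility.

\begin{Prop}\label{prop:div}
If $M$ is locally free, then $F_M$ is $\la_M$-admissible.
\end{Prop}

\begin{proof}
Let $\bm=\rkv(M)$. Fix $k$ and $\br$ with $d=d_k(\la_M,\br)>0$. By \eqref{eq:d},
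\begin{equation}\label{eq:dM}
 d_k(\la_M,\br)=m_k-e-e',\quad
 e=\sum_{j:\,j\to k}|c_{kj}|r_j,\quad
 e'=\sum_{j:\,k\to j}|c_{kj}|(m_j-r_j).
\end{equation}
Send a locally free submodule $N\subseteq M$ with rank in $\br+\Z\alpha_k$ to
the family $(N_j)_{j\ne k}$. Fix a family in the image, and let $Y_h$ be the
part of its fibre on which $N_k$ has rank $h$. By integration over the base, it
suffices to show that $(1+t_k)^d$ divides $\sum_h\chi(Y_h)t_k^h$.

The points of $Y_h$ are the free submodules $N_k\subseteq M_k$ of rank $h$ such
that $\alpha_{kj}(N_j)\subseteq N_k$ for $j\to k$ and
$\alpha_{jk}(N_k)\subseteq N_j$ for $k\to j$. As $N_k$ is stable under
$\vep_k$, the relations \eqref{eq:rel} reduce these conditions to the following
two, in which $0\le a<|c_{kj}|$.
\begin{itemize}
\item[(1)] $N_k$ contains the $e$ vectors $\alpha_{kj}\vep_j^av$, where
$j\to k$ and $v$ runs through an $H_j$-basis of $N_j$.
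\item[(2)] $N_k$ is killed by the $e'$ linear forms
$\varphi\,\vep_j^a\alpha_{jk}$, where $k\to j$ and $\varphi$ runs through an
$H_j$-basis of $(M_j/N_j)^*$.
\end{itemize}
By the elementary divisor theorem, the vectors in (1) lie in a free submodule
$V\subseteq M_k$ of rank at most $e$. By the same theorem for $M_k^*$, the
forms in (2) vanish on a free submodule $U\subseteq M_k$ of rank at least
$m_k-e'$. Hence $U$ contains $d$ elements $y_1,\ldots,y_d$ which are linearly
independent modulo $V+\vep_kM_k$. Nakayama's lemma gives a decomposition of
$H_k$-modules
\[
 M_k=H_ky_1\oplus\cdots\oplus H_ky_d\oplus M',\qquad V\subseteq M',
\]
with each $H_ky_l$ free of rank one.

Let $(\C^*)^d$ rescale the first $d$ summands. It fixes the vectors in (1) and
the forms in (2), so it acts on $Y_h$. A fixed point is the sum of an arbitrary
selection of the summands $H_ky_l$ and of a free submodule of $M'$ satisfying
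(1) and (2). The selection contributes the factor $(1+t_k)^d$.
\end{proof}


\section{Admissible polynomials}\label{sec:adm}

We order $\N^n$ lexicographically, comparing first coordinates first. This is a
well-ordering. The symbol $\le$ between vectors refers to the componentwise
order.

\begin{Lem}\label{lem:walk}
Let $F\ne0$ be $\la$-admissible, and let $\bs$ be the lexicographically largest
element of $\supp F$. There is $\br\in\supp F$ such that $\br\le\bs$ and, for
all $k$,
\begin{equation}\label{eq:walk}
 s_k-r_k\ \ge\ \frac{\la(\alpha_k)}{c_k}+\sum_{j:\,k\to j}|c_{kj}|s_j
   -\sum_{j:\,j\to k}|c_{kj}|r_j.
\end{equation}
\end{Lem}

\begin{proof}
Starting from $\bs$, lower the coordinates $n,n-1,\ldots,1$ in turn, each time
going to the lowest point of $\supp F$ on the current line. Call the endpoint
$\br$. Just before coordinate $k$ is lowered, we are at
\[
 \bx=(s_1,\ldots,s_k,r_{k+1},\ldots,r_n)\in\supp F.
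\]
By the choice of $\bs$, this is the highest point of $\supp F$ on
$\bx+\Z\alpha_k$. So the terms of $F$ on this line add up to a monomial times a
polynomial in $t_k$ of degree $s_k-r_k$. Admissibility gives
$s_k-r_k\ge d_k(\la,\bx)$, and by \eqref{eq:d} and \eqref{eq:order} this is
\eqref{eq:walk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
Take $\br$ and $\bs$ as in Lemma~\ref{lem:walk}.

(a) Put $G=t^\br\prod_k(1+t_k)^{s_k-r_k}$. If $\br\le\bx\le\bs$, then
$d_k(\la,\bx)$ is at most the right-hand side of \eqref{eq:walk}, hence at most
$s_k-r_k$. Thus $G$ is $\la$-admissible. Up to the monomial factor $X(\la,1)$,
the map $X(\la,-)$ is the substitution $t_k\mapsto z_k=\prod_ju_j^{b_{jk}}$,
and the exchange relation for $u_k$ reads
\[
 1+z_k=u_ku_k'\prod_{j:\,j\to k}u_j^{-|c_{jk}|}.
\]
Therefore
\[
 X(\la,G)=\prod_ku_k^{e_k}(u_k')^{s_k-r_k},
\]
where $e_k\ge0$ is the left-hand side of \eqref{eq:walk} minus the right-hand
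side. If $f_\bs$ is the coefficient of $t^\bs$ in $F$, then $F-f_\bs G$ is
$\la$-admissible and all its exponents are lexicographically smaller than
$\bs$. We conclude by induction.

(b) After multiplication by $c_k$, the inequality \eqref{eq:walk} becomes
$\la(\alpha_k)\le\bil{\alpha_k,\bs}-\bil{\br,\alpha_k}$. Multiply by
$r_k+s_k\ge0$ and sum over $k$:
\[
 \la(\br+\bs)\le\bil{\br+\bs,\bs}-\bil{\br,\br+\bs}=q(\bs)-q(\br).\qedhere
\]
\end{proof}

Theorem~\ref{Thm1}(a) now follows from Proposition~\ref{prop:div} and
Theorem~\ref{Thm2}(a).


\section{Rigid modules and adapted words}\label{sec:rigid}

\subsection{Rigid modules}

\begin{Lem}\label{lem:ellipsoid}
If $M$ is locally free and rigid, then $\la_M(\br)\ge q(\br)$ for all
$\br\in\supp F_M$.
\end{Lem}

\begin{proof}
Choose $N\in\Grl(\br,M)$. By Theorem~\ref{thm:GLS1}(i), both maps in
\[
 0=\Ext^1_H(M,M)\to\Ext^1_H(N,M)\to\Ext^1_H(N,M/N)
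\]
are surjective. Hence $\la_M(\br)-q(\br)=\dim\Hom_H(N,M/N)\ge0$.
\end{proof}

\begin{Rem}\label{rem:unique}
It follows that, for $M$ rigid, $F_M$ is the only $\la_M$-admissible polynomial
with constant term $1$ whose support satisfies $q\le\la_M$. Indeed, if the
difference of two such polynomials were nonzero, Theorem~\ref{Thm2}(b) would
give an exponent $\br\ne0$ with $2q(\br)\le0$.
\end{Rem}

The next lemma is known (compare \cite[Section 5]{GLS3}).

\begin{Lem}\label{lem:ext}
For $\beta,\gamma\in\Delta^+(C)$, we have $\Ext^1_H(M(\beta),M(\gamma))=0$ if
and only if $\bil{\beta,\gamma}\ge0$.
\end{Lem}

\begin{proof}
Write $M=M(\beta)=\tau^{-a}P$ and $N=M(\gamma)=\tau^{-b}P'$ as in
Theorem~\ref{thm:GLS1}(iii). It is enough to show that $\Hom_H(M,N)$ or
$\Ext^1_H(M,N)$ vanishes. By Theorem~\ref{thm:GLS1}(i), the Auslander-Reiten
formulas hold with ordinary $\Hom$ spaces \cite[Corollary IV.2.14]{ASS}. If
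$1\le a\le b$, they give
\[
 \Ext^1_H(M,N)\cong\Hom_H(N,\tau M)^*\cong\Ext^1_H(\tau M,\tau N).
\]
So $\Ext^1_H(M,N)\cong\Ext^1_H(P,\tau^aN)=0$ whenever $a\le b$. If $a>b$, then
$\Hom_H(M,N)\cong\Ext^1_H(N,\tau M)^*$, which is zero by the previous case.
\end{proof}

\subsection{Adapted words}
The simple reflection $\sigma_i$ acts on $\Z^n$ by replacing $x_i$ with
$-x_i+\sum_{j\ne i}|c_{ij}|x_j$, and on orientations by reversing the arrows at
$i$. Given a word $(i_1,\ldots,i_\ell)$, put
\[
 \Omega_p=\sigma_{i_p}\cdots\sigma_{i_1}(\Omega),\qquad
 w_p=\sigma_{i_1}\cdots\sigma_{i_p},\qquad \beta_p=w_{p-1}(\alpha_{i_p}).
\]
The word is \emph{adapted} to $\Omega$ if each $i_p$ is a sink of
$\Omega_{p-1}$. Fix an adapted reduced word. Then $\beta_1,\ldots,\beta_p$ are
distinct, and they are the positive roots made negative by $w_p^{-1}$. Define
linear forms
\[
 \la_{p,j}(\bx)=-c_j\,(w_p^{-1}\bx)_j\qquad(0\le p\le\ell,\ 1\le j\le n).
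\]

\begin{Lem}\label{lem:forms}
These forms have the following properties, where $i=i_p$ in {\rm(i)} and
{\rm(ii)}.
\begin{itemize}
\item[(i)] $\la_{p-1,i}=-\bil{\beta_p,-}$ and $\la_{p,i}=\bil{-,\beta_p}$.
\item[(ii)] $\la_{p,j}=\la_{p-1,j}$ for $j\ne i$, and
$\la_{p-1,i}+\la_{p,i}=\sum_{j\ne i}|c_{ji}|\la_{p-1,j}$.
\item[(iii)] $\la_{p,j}$ is $\ge0$ on $\beta_1,\ldots,\beta_p$, and $\le0$ on
all other positive roots.
\end{itemize}
\end{Lem}

\begin{proof}
Part (iii) is clear, and (ii) follows from $w_p^{-1}=\sigma_iw_{p-1}^{-1}$ and
$c_i|c_{ij}|=c_j|c_{ji}|$. For (i), let $\bil{-,-}_p$ be the bilinear form
attached to $\Omega_p$. Since $i$ is a sink of $\Omega_{p-1}$ and a source of
$\Omega_p$, the definition of the form gives
\[
 \bil{\alpha_i,\bx}_{p-1}=c_ix_i=\bil{\bx,\alpha_i}_p,\qquad
 \bil{\sigma_i\bx,\sigma_i\by}_p=\bil{\bx,\by}_{p-1}.
\]
Hence $\bil{\bx,\by}=\bil{w_p^{-1}\bx,w_p^{-1}\by}_p$ for all $p$. Now use
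$w_{p-1}^{-1}\beta_p=\alpha_i=-w_p^{-1}\beta_p$.
\end{proof}

We recall why the following familiar fact holds.

\begin{Lem}\label{lem:w0}
The longest element $w_0$ has a reduced word adapted to $\Omega$.
\end{Lem}

\begin{proof}
We show that our word can be extended if $w_\ell\ne w_0$. Choose $j$ with
$w_\ell\alpha_j$ positive; this root is none of $\beta_1,\ldots,\beta_\ell$. If
$j\to k$ in $\Omega_\ell$, then $w_\ell\alpha_k$ is positive too. Otherwise it
equals some $-\beta_p$, and
$\la_{p,i_p}(w_\ell\alpha_j)=-\bil{\alpha_j,\alpha_k}_\ell>0$ contradicts
Lemma~\ref{lem:forms}(iii). Following arrows, we reach a sink $i$ with
$w_\ell\alpha_i$ positive, and we append $i$ to the word.
\end{proof}

If the letter $j$ occurs among $i_1,\ldots,i_p$, put $M_{p,j}=M(\beta_l)$,
where $l\le p$ is its last position. Then $\la_{p,j}=\la_{M_{p,j}}$ by
Lemma~\ref{lem:forms}. If $j$ does not occur, put $M_{p,j}=0$; in that case
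$\la_{p,j}(\bx)=-c_jx_j$. In both cases $\la_{p,j}\in\Lambda$.

\begin{Lem}\label{lem:seed}
Let $M=\bigoplus_jM_{p,j}^{a_j}$ and $\la=\sum_ja_j\la_{p,j}$, with $a_j\in\N$.
Then $F_M$ is $\la$-admissible, and $\la\ge q$ on $\supp F_M$.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:forms}(iii) we have $\bil{\beta_l,\rkv(M_{p,j})}\ge0$ for all
$l\le p$, so $M$ is rigid by Lemma~\ref{lem:ext}. Proposition~\ref{prop:div}
and Lemma~\ref{lem:ellipsoid} give the two claims for $\la_M$ in place of
$\la$. Now $(\la_M-\la)(\bx)=\sum a_jc_jx_j$, summed over the letters $j$
absent from $i_1,\ldots,i_p$. Hence $d_k(\la,\br)\le d_k(\la_M,\br)$. Moreover
$M_j=0$ for these letters, so $\la=\la_M$ on $\supp F_M$.
\end{proof}


\section{The exchange relations}\label{sec:exchange}

We keep the adapted reduced word of Section~\ref{sec:rigid}.

\begin{Prop}\label{prop:exchange}
Let $1\le p\le\ell$, and put
\[
 i=i_p,\quad \beta=\beta_p,\quad L=M_{p-1,i},\quad M=M(\beta),\quad
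 E=\bigoplus_{j\ne i}M_{p-1,j}^{|c_{ji}|}.
\]
Then $F_LF_M=F_E+t^\beta$.
\end{Prop}

\begin{proof}
Put $c=c_i$, and
\[
 \la'=\la_{p-1,i}=-\bil{\beta,-},\qquad \la''=\la_{p,i}=\bil{-,\beta},\qquad
 \la=\la'+\la''.
\]
These forms take their values in $c\Z$. We have $q(\beta)=\la''(\beta)=c$ and
$\la(\beta)=0$. By Lemma~\ref{lem:forms}(ii), we may apply
Lemma~\ref{lem:seed} to each of the pairs $(L,\la')$, $(M,\la'')$ and
$(E,\la)$. Also $d_k(\la,\beta)=0$ for all $k$ by \eqref{eq:d}. Therefore
\[
 G=F_LF_M-F_E-t^\beta
\]
is $\la$-admissible, and it has no constant term. We claim that
\begin{equation}\label{eq:claim}
 \la(\bx)\ge c\quad\text{and}\quad\la(\bx)-q(\bx)\ge-c
 \qquad\text{for all }\bx\in\supp G.
\end{equation}
This will finish the proof. For if $G\ne0$, then Theorem~\ref{Thm2}(b) and
\eqref{eq:claim} give $\br\in\supp G$ with $q(\br)\le0$, although $\br\ne0$.

Let $\bx\in\supp G$. If $\bx\in\supp F_E$, then $\la(\bx)\ge q(\bx)>0$, and
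\eqref{eq:claim} follows. Otherwise $\bx=\ba+\bb$ with $\ba\in\supp F_L$,
$\bb\in\supp F_M$ and $(\ba,\bb)\ne(0,\beta)$, because the pair $(0,\beta)$
contributes exactly $t^\beta$ to $F_LF_M$. The numbers
$\delta'=\la'(\ba)-q(\ba)$ and $\delta''=\la''(\bb)-q(\bb)$ are nonnegative.
From
\[
 q(\by+\beta)=q(\by)+\la''(\by)-\la'(\by)+c
\]
and the parallelogram law $q(\ba+\bb)+q(\ba-\bb)=2q(\ba)+2q(\bb)$ we obtain
\begin{align*}
 \la''(\ba)+c&=\delta'+q(\beta+\ba),\\
 \la'(\bb)+c&=\delta''+q(\beta-\bb),\\
 \la(\bx)-q(\bx)+c&=2\delta'+2\delta''+q(\beta+\ba-\bb).
\end{align*}
The third line gives the second inequality of \eqref{eq:claim}. The first line
shows that the multiple $\la''(\ba)$ of $c$ exceeds $-c$. So $\la''(\ba)\ge0$,
and $\la(\ba)\ge q(\ba)$. In the same way, the second line gives
$\la(\bb)\ge q(\bb)$ unless $\bb=\beta$, in which case $\la(\bb)=0$. As
$(\ba,\bb)$ is neither $(0,0)$ nor $(0,\beta)$, we get $\la(\bx)>0$, that is,
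$\la(\bx)\ge c$.
\end{proof}

Let $\Sigma_p$ be the seed obtained from $\Sigma$ by mutating successively at
$i_1,\ldots,i_p$. These are mutations at sinks, so its matrix is $B(\Omega_p)$.

\begin{Prop}\label{prop:variable}
The cluster variable created in passing from $\Sigma_{p-1}$ to $\Sigma_p$ is
$X_{M(\beta_p)}$, and its denominator vector is $\beta_p$.
\end{Prop}

\begin{proof}
Put $x_{p,j}=X(\la_{p,j},F_{M_{p,j}})$. Then $x_{0,j}=u_j$, and
$x_{p,j}=x_{p-1,j}$ for $j\ne i=i_p$. Apply $X(\la,-)$ to the identity of
Proposition~\ref{prop:exchange}, with $\la$ as in its proof. Since
$X(\la,t^{\beta_p})=1$, \eqref{eq:mult} gives
\[
 x_{p-1,i}\,x_{p,i}=\prod_{j\ne i}x_{p-1,j}^{|c_{ji}|}+1.
\]
This is the exchange relation of $B(\Omega_{p-1})$ at the sink $i$. By
induction, $(x_{p,1},\ldots,x_{p,n})$ is the cluster of $\Sigma_p$, and its new
variable is $x_{p,i}=X_M$ with $M=M(\beta_p)$.

Fix $k$. For a polynomial $G$ with $G(z_1,\ldots,z_n)\ne0$, consider the order
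of $G(z_1,\ldots,z_n)$ in $u_k$, and the minimum of $(B\br)_k$ over $\supp G$.
Both numbers are additive on products, and they agree if $G$ has nonnegative
coefficients. By Proposition~\ref{prop:exchange} and induction, $F_M$ is a
quotient of polynomials with nonnegative coefficients, so they agree for $F_M$.
The exponent of $u_k$ in the denominator of $X_M$ is therefore the maximum of
$d_k(\la_M,\br)$ over $\supp F_M$. Write $\bm=\beta_p$. By \eqref{eq:dM}, this
maximum is at most $m_k$. By \eqref{eq:order}, the value $m_k$ is attained at
$\br=(m_1,\ldots,m_{k-1},0,\ldots,0)$, for which $\Grl(\br,M)$ is a point.
\end{proof}

Now take an adapted reduced word for $w_0$. Then the $\beta_p$ exhaust
$\Delta^+(C)$, and Theorem~\ref{Thm1}(c) follows from
Proposition~\ref{prop:variable} and Theorem~\ref{thm:FZ}(i).


\section{Rigid modules and cluster monomials}\label{sec:d}

It remains to prove Theorem~\ref{Thm1}(d). We keep an adapted reduced word for
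$w_0$. Let $l<p$. By Lemma~\ref{lem:forms},
\begin{equation}\label{eq:signs}
 \bil{\beta_l,\beta_p}\ \ge\ 0\ \ge\ \bil{\beta_p,\beta_l}
 =-c_{i_l}(w_l^{-1}\beta_p)_{i_l}.
\end{equation}
So, by Lemma~\ref{lem:ext}, the module $M(\beta_l)\oplus M(\beta_p)$ is rigid
if and only if $(w_l^{-1}\beta_p)_{i_l}=0$.

On the other hand, $x(\beta_l)$ is the $i_l$-th variable of $\Sigma_l$. The
word $(i_{l+1},\ldots,i_\ell)$ is reduced and adapted to $\Omega_l$. Applied to
this word, Proposition~\ref{prop:variable} shows that $x(\beta_p)$ has
denominator vector $w_l^{-1}\beta_p$ with respect to $\Sigma_l$. By
Theorem~\ref{thm:FZ}(iii), $M(\beta_l)\oplus M(\beta_p)$ is thus rigid if and
only if $x(\beta_l)$ and $x(\beta_p)$ are compatible. Together with
Theorem~\ref{thm:FZ}(ii) and parts (b) and (c), this shows that $M\mapsto X_M$
maps the rigid locally free modules onto the cluster monomials involving no
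initial variable.

Finally, suppose that $M$ and $N$ are rigid and $X_M=X_N$. Comparing
denominators gives $\rkv(M)=\rkv(N)$. To prove $M\cong N$, we may remove common
summands and assume that none is left. If $M\oplus N\ne0$, let $p$ be maximal
such that $M(\beta_p)$ is a summand of $M\oplus N$, say of $M$. Then
$\bil{\beta_p,\rkv(M)}>0$ because $M$ is rigid, whereas
$\bil{\beta_p,\rkv(N)}\le0$ by \eqref{eq:signs}. This contradiction completes
the proof of Theorem~\ref{Thm1}.


\section{An example in type $G_2$}\label{sec:example}

Take the orientation $2\to1$, with $c_{12}=-3$, $c_{21}=-1$ and
$(c_1,c_2)=(1,3)$. For $M=M(3\alpha_1+2\alpha_2)$ and $\la=\la_M$ we have
\[
 \la(\br)=3r_1-3r_2,\qquad q(\br)=r_1^2-3r_1r_2+3r_2^2,
\]
\[
 d_1(\la,\br)=3-3r_2,\qquad d_2(\la,\br)=r_1-1.
\]
As Remark~\ref{rem:unique} predicts, these data determine $F_M$. The points of
$\N^2$ with $q\le\la$ are
\[
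 (0,0),\ldots,(3,0),\qquad (2,1),(3,1),(4,1),\qquad (3,2),\ldots,(6,2),
 \qquad (6,3).
\]
Admissibility forces the row $r_2=0$ to be $(1+t_1)^3$. It then forces the
columns $r_1=2$ and $r_1=3$ to be $3t_1^2(1+t_2)$ and $t_1^3(1+t_2)^2$. The
columns with $r_1\ge4$ are too short to be nonzero. Hence
\[
 F_M=(1+t_1)^3+3t_1^2t_2+2t_1^3t_2+t_1^3t_2^2,
\]
in agreement with \cite[Section 13.2]{GLS5}.

The monomial $t_1t_2$ is also $\la$-admissible, and $X(\la,t_1t_2)=1$, but its
exponent lies outside the ellipse. This accounts for the non-rigid module of
rank $(3,2)$ found in \cite[Section 13.2]{GLS5} whose Laurent polynomial is
$X_M+2$.


\begin{thebibliography}{GLS5}

\bibitem[ASS]{ASS}
I.~Assem, D.~Simson, A.~Skowro\'nski, \emph{Elements of the representation
theory of associative algebras, Vol.~1}, London Math. Soc. Student Texts 65,
Cambridge University Press, 2006.

\bibitem[BFZ]{BFZ}
A.~Berenstein, S.~Fomin, A.~Zelevinsky, \emph{Cluster algebras III: Upper
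bounds and double Bruhat cells}, Duke Math. J. 126 (2005), 1--52.

\bibitem[CC]{CC}
P.~Caldero, F.~Chapoton, \emph{Cluster algebras as Hall algebras of quiver
representations}, Comment. Math. Helv. 81 (2006), 595--616.

\bibitem[CR]{CR}
P.~Caldero, M.~Reineke, \emph{On the quiver Grassmannian in the acyclic case},
J. Pure Appl. Algebra 212 (2008), 2369--2380.

\bibitem[CP]{CP}
C.~Ceballos, V.~Pilaud, \emph{Denominator vectors and compatibility degrees in
cluster algebras of finite type}, Trans. Amer. Math. Soc. 367 (2015),
1421--1439.

\bibitem[D]{D}
L.~Demonet, \emph{Categorification of skew-symmetrizable cluster algebras},
Algebr. Represent. Theory 14 (2011), 1087--1162.

\bibitem[F]{Fei}
J.~Fei, \emph{Ramified quivers with potentials, monodromy characters, and
cluster bases I}, arXiv:2610.09868.

\bibitem[FZ2]{FZ2}
S.~Fomin, A.~Zelevinsky, \emph{Cluster algebras II: Finite type
classification}, Invent. Math. 154 (2003), 63--121.

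\bibitem[GLS1]{GLS1}
C.~Gei{\ss}, B.~Leclerc, J.~Schr\"oer, \emph{Quivers with relations for
symmetrizable Cartan matrices I: Foundations}, Invent. Math. 209 (2017),
61--158.

\bibitem[GLS3]{GLS3}
C.~Gei{\ss}, B.~Leclerc, J.~Schr\"oer, \emph{Quivers with relations for
symmetrizable Cartan matrices III: Convolution algebras}, Represent. Theory 20
(2016), 375--413.

\bibitem[GLS5]{GLS5}
C.~Gei{\ss}, B.~Leclerc, J.~Schr\"oer, \emph{Quivers with relations for
symmetrizable Cartan matrices V: Caldero-Chapoton formulas}, Proc. Lond. Math.
Soc. 117 (2018), 125--148; arXiv:1704.06438.

\bibitem[LLRZ]{LLRZ}
K.~Lee, L.~Li, D.~Rupel, A.~Zelevinsky, \emph{The existence of greedy bases in
rank 2 quantum cluster algebras}, arXiv:1405.2414.

\bibitem[LLS]{LLS}
K.~Lee, L.~Li, R.~Schiffler, \emph{Newton polytopes of rank 3 cluster
variables}, arXiv:1910.14372.

\bibitem[M]{Mou}
L.~Mou, \emph{Locally free Caldero-Chapoton functions via reflections},
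arXiv:2206.02289.

\bibitem[MS]{MS}
L.~Mou, X.~Su, \emph{Generic bases of skew-symmetrizable affine type cluster
algebras}, arXiv:2409.03954.

\bibitem[R]{R}
D.~Rupel, \emph{Quantum cluster characters for valued quivers}, Trans. Amer.
Math. Soc. 367 (2015), 7061--7102.

\bibitem[YZ]{YZ}
S.-W.~Yang, A.~Zelevinsky, \emph{Cluster algebras of finite type via Coxeter
elements and principal minors}, Transform. Groups 13 (2008), 855--895.

\end{thebibliography}

\end{document}
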